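# Off-critical extensions of the ADE and SU(n) face models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $n,k\ge 2$, which critical face models attached to module categories of $sl_n$ at level $k$ can be deformed as solutions of the Yang-Baxter equation. Each model is either rigid or the limit of an elliptic one, and its modular invariant decides which. The elliptic weights are produced by an infinite product twist. As an application, Pasquier's $E_6$, $E_7$, $E_8$ models and the exceptional $SU(3)$ models have no integrable off-critical extension.

## 1. Introduction

A face model on a graph $\Gamma$ is solvable when its weights obey the Yang-Baxter equation. For weights depending on a ratio of rapidities, this equation is
$$R_1(z)R_2(zw)R_1(w)=R_2(w)R_1(zw)R_2(z).\tag{1}$$
The operator $R_i(z)$ acts on steps $i$ and $i+1$ of a path on $\Gamma$. A representation of the Hecke algebra on paths, with $\sigma-\sigma^{-1}=q-q^{-1}$, gives the critical solution
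$$R^0(z)=\sigma-z\sigma^{-1}.\tag{2}$$

Pasquier attached such a solution to every ADE Dynkin diagram [1]. Di Francesco and Zuber extended the construction to $SU(n)$ [2], and the relevant graphs are now understood as those of module categories over $sl_n$ at level $k$ [3, 4]. Elliptic weights, which take the model away from criticality, have been found family by family. They are due to Andrews, Baxter and Forrester for the $A$ series [5], and to Jimbo, Miwa and Okado for its $SU(n)$ analogue [6]. Orbifolds were treated by Pasquier, Fendley and Ginsparg [7, 8]. The conjugate graphs were solved by Behrend and Evans [9], who asked for a systematic algebraic construction.

For the exceptional graphs we know of neither elliptic weights nor a proof that none exist. Even for $SU(2)$, some accounts list only $A$ and $D$ [10], while others credit the whole ADE family with an elliptic extension [11]. In the continuum limit of the $A$ series the nome couples to the field $\phi_{1,3}$ [12], which is missing from the $E$ models [13]. This suggests a negative answer, but does not exclude other deformations.

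The present paper settles the question for every $n,k\ge2$ and every module category. We first compute the tangent space to the solutions of (1) at $R^0$. Its dimension is the multiplicity of the adjoint representation among the exponents of $\Gamma$. We then find a second order obstruction, which matters at level $k=n$. In all remaining cases we build an elliptic solution. We end with the consequences for $SU(2)$, $SU(3)$ and conformal embeddings. Throughout, the graph is kept fixed and we consider solutions of (1) that deform $R^0$. No symmetry, crossing or unitarity is imposed on them.

## 2. A summary of categorical formulae

We collect here the tools we need and state the result. General facts on tensor categories can be found in [14].

Let $n,k\ge2$ and $q=e^{i\pi/(n+k)}$. Let $\mathcal C$ be the unitary modular category of $sl_n$ at level $k$, with braiding $c$ and twists $\theta_\lambda$. It is generated by the vector representation $V$, of dimension $d=[n]$. We have
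$$V\otimes V^*=1\oplus N,\qquad \theta_N=q^{2n}\neq1,$$
where $N$ is the adjoint representation. The operator $\sigma=q^{1/n}c_{V,V}$ has eigenvalues $q$ and $-q^{-1}$.

Let $\mathcal M$ be an indecomposable semisimple right module category over $\mathcal C$. Its simple objects are the heights, and $\Gamma$ is the graph of the functor $X\mapsto X\otimes V$. Denote by $P(W)$ the algebra of natural endomorphisms of $X\mapsto X\otimes W$, and put $P_L=P(V^{\otimes L})$. This is the algebra of all matrices on paths of length $L$ that preserve both ends. Thus $P_0$ consists of the functions of a height, and $P_2$ of all possible face weights. For $a\in P_L$ we write $a_i=a_{X\otimes V^{\otimes(i-1)}}\otimes1$. The critical model of $\mathcal M$ is given by (2).

A *deformation* is a solution of (1) of the form
$$R(z)=R^0(z)+\sum_{m\ge1}t^m r^{(m)}(z),$$
where $t$ is formal and the $r^{(m)}$ are $P_2$-valued holomorphic germs at $z=1$. Equation (1) is preserved when $R(z)$ is replaced by
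$$f(z)R(z),\quad R(z^\kappa),\quad (G_1G_2)^{-1}R(z)G_1G_2,\quad z^{h_1-h_2}R(z)z^{h_3-h_2},\tag{3}$$
with $f,\kappa$ scalar, $G\in P_1$ and $h\in P_0$. A deformation is *trivial* if it arises from $R^0$ by these operations, with $f,\kappa,G\equiv1$ and $h\equiv0$ modulo $t$. The model is *rigid* if all its deformations are trivial.

Let $\mathcal D$ be the fusion category of module endofunctors of $\mathcal M$. We write its products in the order in which the functors are applied. The functor $X\mapsto X\otimes W$ has two module structures $X\otimes W\otimes W'\to X\otimes W'\otimes W$, given by $c_{W,W'}$ and by $c_{W',W}^{-1}$. They define tensor functors $W\mapsto W^+$ and $W\mapsto W^-$ from $\mathcal C$ to $\mathcal D$, the two $\alpha$-inductions. Their images commute with all objects of $\mathcal D$.

The matrix
$$Z_{\lambda\mu}=\dim\mathrm{Hom}_{\mathcal D}(\lambda^+,\mu^-)$$
is a modular invariant, and $Z_{\lambda\lambda}$ is the multiplicity of $\lambda$ as an exponent of $\Gamma$ [15, 16, 3]. In particular $\mathrm{Hom}(1,\nu^\pm)\ne0$ forces $\theta_\nu=1$. Hence $\mathrm{Hom}(1,N^\pm)=0$, and $V^\pm$ is simple.

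The map $f\otimes\xi\mapsto(1_X\otimes\xi)(f_X\otimes1_W)$ gives a decomposition
$$P(W)=\bigoplus_{\lambda,\mu}\mathrm{Hom}_{\mathcal D}(1,\lambda^+\mu^-)\otimes\mathrm{Hom}_{\mathcal C}(\lambda\otimes\mu\otimes W,W).\tag{4}$$
This is the usual decomposition of the full centre [17]. Indeed, the action functor $\mathcal C\to\mathrm{End}(\mathcal M)$ and its left adjoint are bimodule functors, so the adjunction passes to the centres $Z(\mathcal C)=\mathcal C\boxtimes\mathcal C^{\rm rev}$ and $\mathcal D$. One obtains (4) by splitting the image of the identity functor into simple objects of $Z(\mathcal C)$.

We call the summands of (4) *sectors*. The sector $(1,1)$ is $\mathrm{End}_{\mathcal C}(W)$. Sectors are preserved by the maps $a\mapsto a_i$, by multiplication by the $\sigma_i$, and by the quantum trace $E:P_{L+1}\to P_L$ over the last factor. For $a\in P_L$ with $L\ge1$, one has
$$E(a_1)=d\,a,\qquad E(a_2)=(Ea)_2,\qquad E(\sigma_L^{-1}a_1\sigma_L)=(Ea)_1.\tag{5}$$

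Now put $b_\pm=\sigma_1^{\pm1}\cdots\sigma_L^{\pm1}$ and
$$C^\pm a=E(b_\pm^{-1}a_2b_\pm).$$
In the sector $(\lambda,\mu)$, the closed $V$ line of $C^+$ slides off $\xi$ and $\lambda$ and is left encircling $\mu$. That of $C^-$ is left encircling $\lambda$. So $C^\pm$ are scalars independent of $L$, namely eigenvalues of the fusion matrix of $V$. The eigenvalue $d$ of that matrix is simple, by Perron-Frobenius. Therefore
$$C^+\ne d\ \text{ if }\mu\ne1,\qquad C^-\neq d\ \text{ if }\lambda\ne1.\tag{6}$$
On the other hand, $b_\pm a_1=a_2b_\pm$ implies $C^\pm a=d\,a$.

**Theorem.** *The space of first order deformations of $R^0$, modulo trivial ones, has dimension $Z_{NN}$. Moreover, the following conditions are equivalent.*

*(i) The model is not rigid.*

*(ii) $N^+\cong N^-$.*

*(iii) $V^-\cong g\,\bar V^+$ for some invertible $g\in\mathcal D$, with $\bar V=V$ or $\bar V=V^*$.*

*(iv) There is a non-trivial deformation which converges, for small $t=p$, to a meromorphic function on $\mathbb C^*$ with $R(1)$ scalar and*
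$$R(p^\ell z)=f(z)\,Y_2R(z)Y_1^{-1}.\tag{7}$$
*Here $\ell\ge1$ is an integer, $Y\in P_1$ is invertible, and $f$ is a scalar rational function.*

*When $k\ne n$, these conditions are equivalent to $Z_{NN}\neq0$.*

We call a solution with property (7) elliptic. At every level, (ii) can be read from the modular invariant. It says that $\mathrm{Hom}(N^+,N^-)$, $\mathrm{End}(N^+)$ and $\mathrm{End}(N^-)$ have equal dimensions, that is,
$$Z_{NN}=\sum_\nu[N\otimes N:\nu]\,Z_{\nu1}=\sum_\nu[N\otimes N:\nu]\,Z_{1\nu}.\tag{8}$$

Section 3 proves the first assertion. Section 4 proves (i)$\Rightarrow$(ii) and the statement for $k\ne n$. Section 5 proves (iii)$\Rightarrow$(iv). The implication (ii)$\Rightarrow$(iii) is proved in the Appendix, and (iv)$\Rightarrow$(i) is immediate.

## 3. First order deformations and exponents

Let $\mathcal L(r)$ be the coefficient of $t$ in the left side of (1) minus the right side, for $R=R^0+tr$. We call $r$ a cocycle if $\mathcal L(r)=0$. The operations (3) give the coboundaries, spanned by
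$$f(z)R^0,\qquad z\log z\;\sigma^{-1},\qquad[\varphi_1+\varphi_2,R^0],\qquad\log z\,(\psi_1R^0-R^0\psi_2),\tag{9}$$
with $\varphi\in P_1$ and $\psi=h_1-h_2$. Since $\mathcal L$ preserves sectors, we may treat them one at a time.

*In the sector $(1,1)$ every cocycle is a coboundary.* This sector has basis $\sigma,\sigma^{-1}$, so we can write $r=f(z)R^0-\eta(z)z\sigma^{-1}$. The Hecke relations give
$$R^0_1(z)R^0_2(s)R^0_1(w)-R^0_2(w)R^0_1(s)R^0_2(z)=(q-q^{-1})^2(s-zw)(\sigma_1-\sigma_2).$$
Also $\sigma_1\ne\sigma_2$, since $E(\sigma_2)$ is a scalar and $E(\sigma_1)=d\sigma$ is not. Thus $\eta(zw)=\eta(z)+\eta(w)$, and $\eta$ is a multiple of $\log z$.

*In any other sector, if $\mathcal L(r)$ is a Laurent polynomial in $z,w$, then $r\in P_2[z^{\pm1},\log z]$.* The terms of $\mathcal L(r)$ containing $r(z)$ are polynomials of degree at most two in $w$. Likewise those containing $r(w)$ are polynomials of degree at most two in $z$. Both kinds are killed by $\pi(z\partial_z)\pi(w\partial_w)$, where $\pi(x)=x(x-1)(x-2)$. With $s=zw$, the remaining terms have the form $z\,u(s)+v(s)+w\,u'(s)$, where
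$$u=\sigma_2r_1\sigma_2^{-1}-\sigma_1^{-1}r_2\sigma_1,\qquad u'=\sigma_2^{-1}r_1\sigma_2-\sigma_1r_2\sigma_1^{-1}.$$
Apply the differential operator and compare powers of $z$ at fixed $s$. With $D=s\partial_s$, we find that $\pi(D+1)\pi(D)$ sends both $u$ and $u'$ to Laurent polynomials. But
$$E(\sigma_2^{-1}u\sigma_2)=(d-C^+)r,\qquad E(\sigma_2u'\sigma_2^{-1})=(d-C^-)r.$$
By (6), $\pi(D+1)\pi(D)r$ is a Laurent polynomial, and the claim follows.

For a cocycle the same argument gives $\pi(D+1)\pi(D)r=0$, so that
$$r(z)=z^{-1}F+A+A'\log z+z(B+B'\log z)+z^2B''.\tag{10}$$

*The coefficient $F$ vanishes outside the sector $(N,N)$.* The coefficient of $z^{-1}w^{-1}$ in $\mathcal L(r)=0$ is $\sigma_1F_2\sigma_1=\sigma_2F_1\sigma_2$. Putting $F=\Psi\sigma$, this becomes
$$\sigma_1\Psi_2\sigma_1^{-1}=\sigma_2\Psi_1\sigma_2^{-1}.\tag{11}$$
We denote the common value by $\Psi_{13}$. Equation (11) says that $\Psi$ is compatible with the module structure of $V^-V^+$ for the object $V$. As $V$ generates $\mathcal C$, it means that $\Psi\in\mathrm{End}_{\mathcal D}(V^-V^+)$. By duality,
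$$\mathrm{End}(V^-V^+)=\mathrm{Hom}(1\oplus N^-,1\oplus N^+)=\mathbb C\oplus\mathrm{Hom}(N^-,N^+).\tag{12}$$
The first summand lies in the sector $(1,1)$ and the second in the sector $(N,N)$.

*Every solution $\Psi$ of (11) comes from a cocycle,* namely
$$r_\Psi(z)=z^{-1}\Psi R^0(z)-zR^0(z)\Psi.\tag{13}$$
For any operator $\xi$, the quadratic relation for $\sigma$ gives
$$R^0(z)(\xi+z\sigma\xi\sigma^{-1})=(z\xi+\sigma\xi\sigma^{-1})R^0(z).$$
Put $\mathbf j=\frac{z_1}{z_2}\Psi_1+\frac{z_2}{z_3}\Psi_2+\frac{z_1}{z_3}\Psi_{13}$, and let $\mathbf j^{(i)}$ be the same expression with $z_i,z_{i+1}$ exchanged. Using the two forms (11) of $\Psi_{13}$, we obtain
$$(r_\Psi)_i=\mathbf j^{(i)}R^0_i-R^0_i\,\mathbf j\qquad(i=1,2),$$
at the argument $z_i/z_{i+1}$. So, to first order, $R^0+tr_\Psi$ is obtained from $R^0$ by the change of basis $1-t\mathbf j$ on paths of length three. It therefore satisfies (1) to that order.

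*A cocycle (10) with $F=0$ is a coboundary.* We use a trace argument in the spirit of Ocneanu rigidity [18]. Suppose first that $\mu\ne1$, so that $\gamma=C^+-d\neq0$. The coefficients of $1$, $\log z$ and $\log w$ in $\mathcal L(r)=0$ are
$$\begin{aligned}
A_1\sigma_2\sigma_1+\sigma_1A_2\sigma_1+\sigma_1\sigma_2A_1&=A_2\sigma_1\sigma_2+\sigma_2A_1\sigma_2+\sigma_2\sigma_1A_2,\\
A'_1\sigma_2\sigma_1+\sigma_1A'_2\sigma_1&=\sigma_2A'_1\sigma_2+\sigma_2\sigma_1A'_2,\\
\sigma_1A'_2\sigma_1+\sigma_1\sigma_2A'_1&=A'_2\sigma_1\sigma_2+\sigma_2A'_1\sigma_2.
\end{aligned}$$
Multiply on the left by $(\sigma_1\sigma_2\sigma_1)^{-1}$ and apply $E$. Put $a=\sigma^{-1}A$ and $\varphi=Ea$. By (5), the six terms of the first line become, in order,
$$\sigma^{-1}\varphi_1\sigma,\quad\sigma^{-1}\varphi_2\sigma,\quad d\,a,\quad C^+a,\quad\varphi_1,\quad\varphi_2.$$
With $\varphi'=E(\sigma^{-1}A')$, the three lines therefore give
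$$\gamma A=[\varphi_1+\varphi_2,\sigma],\qquad\sigma^{-1}(\varphi'_1+\varphi'_2)\sigma=\varphi'_1+\varphi'_2,\qquad\gamma A'=\varphi'_2\sigma-\sigma\varphi'_1.$$
Applying $E$ to the middle equation gives $\gamma\varphi'=h_2-h_1$, with $h=E\varphi'$. Hence $A$ and $A'$ can be removed by coboundaries of the last two types in (9), taken in the same sector.

After this subtraction, $r$ contains only positive powers of $z$. The coefficient of $z^0$ in $\mathcal L(r)=0$ is then
$$\sigma_1\sigma_2\,r_1(w)=r_2(w)\,\sigma_1\sigma_2.$$
Thus $\gamma r=0$, and $r=0$.

If $\mu=1$ and $\lambda\ne1$, consider $-z\,r(1/z)$. It is a cocycle for $\sigma^{-1}-z\sigma$, the model with reversed braiding. Reversal exchanges $\lambda$ and $\mu$, and the sector is not $(N,N)$, so the preceding arguments apply.

Coboundaries have no $z^{-1}$ term outside the sector $(1,1)$. We conclude that cocycles modulo coboundaries are identified with $\mathrm{Hom}(N^-,N^+)$, which has dimension $Z_{NN}$.

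## 4. The second order obstruction

We now show that a non-trivial deformation forces $N^+\cong N^-$.

As long as the first correction to $R^0$ is a coboundary, it can be removed by (3). If this could be repeated indefinitely, the deformation would be trivial. So we may assume
$$R=R^0+t^mr_\Psi+O(t^{m+1}),\tag{14}$$
where $\Psi$ corresponds in (12) to a non-zero morphism $T:N^-\to N^+$.

We need some information on $\mathrm{End}(N^\pm)$. Let $\beta:N\otimes N\to1$ be the trace form, so that $\beta c=\theta_N^{-1}\beta$. Let $f\mapsto f^{\sf t}$ be transposition with respect to $\beta$. For $f\in\mathrm{End}(N^\pm)$ the module condition gives $(1\otimes f)c^{\pm1}=c^{\pm1}(f\otimes1)$. Consequently
$$\beta(1\otimes f)\,(\theta_Nc)^{\pm1}=\beta(1\otimes f^{\sf t}).$$
So, under $\mathrm{End}(N^\pm)\cong\mathrm{Hom}((N\otimes N)^\pm,1)$, transposition is the action of $(\theta_Nc)^{\pm1}$. Apart from $1$ and $N$, the constituents $\nu$ of $N\otimes N$ are among the following.

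| $\nu$ | $\theta_\nu$ | $\theta_Nc$ on $\nu$ | level at which $\theta_\nu=1$ |
|---|---|---|---|
| $(2,0,\dots,0,-2)$ | $q^{4n+4}$ | $q^{2n+2}$ | $k=n+2$ |
| $(1,1,0,\dots,0,-1,-1)$ | $q^{4n-4}$ | $q^{2n-2}$ | $k=n-2$ |
| $(2,0,\dots,0,-1,-1)$ and its dual | $q^{4n}$ | $-q^{2n}$ | $k=n$ |

These are the levels of the three series of conformal embeddings; see [19] for a related classification. Only constituents with $\theta_\nu=1$ contribute to $\mathrm{End}(N^\pm)$. For them, $\theta_Nc$ equals $-1$ in the first two rows and $+1$ in the last. This gives two cases.

- If $k\neq n$, only the scalars in $\mathrm{End}(N^\pm)$ are fixed by transposition.
- If $k=n$, transposition is the identity. Then $\mathrm{End}(N^\pm)$ is commutative, so $N^\pm$ is multiplicity free, and all its summands are self-dual.

Suppose $k\ne n$ and $Z_{NN}\ne0$. Let $U$ be a common simple summand of $N^+$ and $N^-$. The projector of $N^\pm$ onto its isotypic components of types $U$ and $U^*$ is fixed by transposition, so it is the identity. Thus $N^+$ and $N^-$ are self-dual sums of copies of $U$ and $U^*$. They have the same dimension, so they are isomorphic. Conversely, (ii) clearly implies $Z_{NN}\ne0$. This settles the case $k\neq n$.

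Suppose now $k=n$. We claim that (14) forces $T^{\sf t}T$ to be a scalar.

At order $t^{2m}$, equation (1) reads $\mathcal L(r^{(2m)})+Q=0$. The term $Q$ is quadratic in $r_\Psi$. It is a Laurent polynomial with poles of order at most two in $z$ and in $w$. Let $\tilde r$ be the part of $r^{(2m)}$ outside the sector $(1,1)$. By Section 3, it is a polynomial in $z^{\pm1}$ and $\log z$.

Let $a$ be the coefficient of $z^{-i}\log^jz$ in $\tilde r$, with $i\ge3$. The monomials $z^{-i}\log^jz$ and $w^{-i}\log^jw$ of the equation give
$$a_1\sigma_2\sigma_1=\sigma_2\sigma_1a_2,\qquad\sigma_1\sigma_2a_1=a_2\sigma_1\sigma_2.$$
Hence $C^\pm a=d\,a$, and $a=0$ by (6).

Let $H=\Phi\sigma$ be the coefficient of $z^{-2}$ in $\tilde r$, and let $F=\Psi\sigma$. The monomial $z^{-2}w^{-2}$ shows that $\Phi$ satisfies (11). The monomial $z^{-1}w^{-2}$ gives, modulo $\mathrm{End}_{\mathcal C}(V^{\otimes3})$,
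$$\sigma_1F_2F_1-F_2F_1\sigma_2\equiv\sigma_1^{-1}H_2\sigma_1-\sigma_2H_1\sigma_2^{-1}.$$
Multiplying on the right by $\sigma_1^{-1}\sigma_2^{-1}$ and using (11), we get
$$[\sigma_1,\Psi_2\Psi_{13}]\equiv\sigma_1^{-1}\Phi_2-\sigma_1\Phi_2\sigma_1^{-2}.$$

Apply $E$, and put $\Omega=E(\Psi_2\Psi_{13})\in\mathrm{End}(V^-V^-)$. Since $E\Phi\in\mathrm{End}(V^-)$ is a scalar, $[\sigma,\Omega]$ is a polynomial in $\sigma$. But a commutator with $\sigma$ is off-diagonal with respect to the eigenspaces of $\sigma$. Therefore
$$[\sigma,\Omega]=0.\tag{15}$$

The non-trivial constituents of $S^2V\otimes S^2V^*$ and $\Lambda^2V\otimes\Lambda^2V^*$ are among $N$ and the first two rows of the table. At $k=n$ none of them has trivial twist, so $(S^2V)^-$ and $(\Lambda^2V)^-$ are simple. Equation (15) now shows that $\Omega\in\mathrm{End}_{\mathcal C}(V\otimes V)$.

Draw $\Psi$ as two vertical strands joined by an $N$ line carrying $T$. In $\Omega\sigma=E(\Psi_2\sigma_1\Psi_2)$, the third strand closes into a loop with two $N$ lines attached. This loop is a non-zero multiple of $\beta$. What remains is a crossing whose two right legs are joined by an $N$ line carrying $T^{\sf t}T$.

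Rotate this diagram through a right angle and remove the crossing. Both operations are invertible and preserve the morphisms coming from $\mathcal C$. They leave $0\oplus T^{\sf t}T\in\mathrm{End}(1\oplus N^-)$. Hence $T^{\sf t}T$ comes from $\mathcal C$ and is a scalar, as claimed.

This scalar is not zero, because $T\ne0$ and $N^\pm$ are multiplicity free with self-dual summands. So $T$ is injective. It is an isomorphism by equality of dimensions, which completes the proof of (i)$\Rightarrow$(ii).

## 5. Relation to shifted cocycles and elliptic weights

We assume (iii) and construct the solution (iv) by twisting $R^0$ with a shifted cocycle. That such twists produce face-type solutions goes back to Babelon [20] and to Babelon, Bernard and Billey [21]. For quantum groups, infinite product formulae were found in [22, 23, 24], and twists involving an automorphism in [24, 25]. Our proof of the cocycle relation adapts the uniqueness argument of [25]. A module category has no Cartan subalgebra, and the isomorphism in (iii) takes over the role of the dynamical variable.

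If $\bar V\cong V$, we use words in the single letter $V$. Otherwise $n\ge3$, and we use the two letters $V$ and $V^*$, exchanged by the bar. On a two letter word $UU'$, put $M=c_{U',U}c_{U,U'}$ and
$$\rho(z)=1-\kappa zM^{-1},\qquad\mathsf R(z)=c\,\rho(z).$$
Here $\kappa=q^{-2/n}$ if $U=U'$, and $\kappa=q^{2/n-n}$ otherwise. These are the standard trigonometric R-matrices of the vector representation and its dual, and $\mathsf R=q^{-1/n}R^0$ on $VV$. They satisfy (1) on all words. The product $\mathsf R(1/z)\mathsf R(z)$ is a scalar, since $\kappa^2$ is the product of the two eigenvalues of $M$.

On three letter words, put $x=z_1/z_2$, $y=z_2/z_3$ and
$$\rho_{12}=\rho(x)_1,\quad\rho_{23}=\rho(y)_2,\quad\rho_{13}=c_1\rho(xy)_2c_1^{-1},\quad\rho'_{13}=c_1^{-1}\rho(xy)_2c_1.$$
The Yang-Baxter equation for $\mathsf R$ becomes
$$\rho_{12}\rho_{13}\rho_{23}=\rho_{23}\rho'_{13}\rho_{12}.\tag{16}$$

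Condition (iii) and its dual provide, for each letter $U$, an isomorphism $K_X:X\otimes U\to g_U(X)\otimes\bar U$, where $g_U=g^{\pm1}$. Put $K_1=K_X\otimes1$. Let $K_2$ be $K_{X\otimes U_1}\otimes 1$, followed by the isomorphism $g_{U_2}(X\otimes U_1)\cong g_{U_2}(X)\otimes U_1$. Each $K_i$ bars one letter and relabels the initial height. Identifying $g_{U_1}g_{U_2}$ with $g_{U_2}g_{U_1}$, we have
$$K_2=c_1K_1c_1,\qquad K_1a_2=a_2K_1,\qquad K_1K_2\propto K_2K_1.\tag{17}$$

The first relation says that $K$ is a morphism in $\mathcal D$. The second is the naturality of $a$. For the third, write $g'=g_{U_2}$. By naturality, the two sides differ only in that one contains $K_{g'(X)}$ where the other contains $g'(K_X)$. These are isomorphisms between the same simple objects of $\mathcal D$, so they are proportional.

By (17), $K_1K_2$ intertwines $c_1$ up to a scalar. In fact it intertwines $M$ exactly. For equal letters, the scalar must preserve the spectrum $\{q,-q^{-1}\}$ of $\sigma$, so it is $1$. For different letters, a non-trivial factor in front of $M$ would exchange its eigenspaces $1$ and $N$. This is impossible because $\dim N>1$.

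Consider families $a=(a_W)$ of $P(W)$-valued functions of the $z_i$, indexed by the words $W$ of a given length. Let $W^{(i)}$ be $W$ with its $i$-th letter barred, and set
$$(\tau_ia)_W=K_i^{-1}\,a_{W^{(i)}}(\dots,pz_i,\dots)\,K_i.$$
By the above, $\tau_1$ and $\tau_2$ are commuting automorphisms, and
$$\tau_1\rho_{23}=\rho_{23},\qquad\tau_1\tau_2\rho_{12}=\rho_{12},\qquad\tau_2\rho_{13}=\rho'_{13}.\tag{18}$$

The twist and its two coproducts are
$$J=\prod_{m\ge1}\tau_1^m\rho,\qquad J_{12,3}=\prod_{m\ge1}(\tau_1\tau_2)^m(\rho_{13}\rho_{23}),\qquad J_{1,23}=\prod_{m\ge1}\tau_1^m(\rho'_{13}\rho_{12}),$$
with $m$ increasing from left to right. The conjugations act on finite dimensional spaces. Hence the $m$-th factors are $1+O((\mathrm{const}\cdot|p|)^m)$ on compact sets, and for small $p$ the products converge to entire functions.

With $J_{12}=J(x)_1$ and $J_{23}=J(y)_2$, the shifted cocycle relation holds:
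$$J_{12,3}\,J_{12}=J_{1,23}\,J_{23}.\tag{19}$$
To prove it, define
$$\mathcal Aa=\tau_1\tau_2(\rho_{13}\rho_{23}\,a),\qquad\mathcal Ba=\tau_1(\rho'_{13}\rho_{12}\,a).$$
By (18),
$$\begin{aligned}
\mathcal{AB}a&=\tau_1(\rho'_{13})\;\tau_1^2\tau_2(\rho_{23}\rho'_{13}\rho_{12}\,a),\\
\mathcal{BA}a&=\tau_1(\rho'_{13})\;\tau_1^2\tau_2(\rho_{12}\rho_{13}\rho_{23}\,a).
\end{aligned}$$
So $\mathcal A$ and $\mathcal B$ commute, by (16).

For small $p$, an entire fixed point of $\mathcal A$ is determined by its value at $y=0$. Indeed, suppose the difference of two such points starts at order $y^j$ with $j>0$. Its leading coefficient then equals $p^j$ times a conjugate of itself, and must vanish. In the same way, a fixed point of $\mathcal B$ is determined by its value at $x=0$.

Let $\mathbf J$ be the left side of (19). It is fixed by $\mathcal A$, because $\tau_1\tau_2J_{12}=J_{12}$. Then $\mathcal B\mathbf J$ is also fixed by $\mathcal A$. At $y=0$ it equals $\tau_1(\rho_{12}J_{12})=J_{12}$, as does $\mathbf J$. Hence $\mathcal B\mathbf J=\mathbf J$. The right side of (19) is fixed by $\mathcal B$ as well, because $\tau_1J_{23}=J_{23}$. Both sides equal $J_{23}$ at $x=0$, and (19) follows.

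The elliptic weights are given, on the word $VV$, by
$$R(z)=J(1/z)^{-1}\,R^0(z)\,J(z).\tag{20}$$
By the Yang-Baxter equation and (17), $\mathsf R(x)_1$ intertwines each factor of $J_{12,3}$ with the same factor having $z_1,z_2$ exchanged. Similarly $\mathsf R(y)_2$ intertwines each factor of $J_{1,23}$ with the one having $z_2,z_3$ exchanged. Using the two sides of (19) in turn, we find
$$R_i(z_i/z_{i+1})=(\mathbf J^{(i)})^{-1}R^0_i(z_i/z_{i+1})\,\mathbf J\qquad(i=1,2),$$
where $\mathbf J^{(i)}$ has $z_i,z_{i+1}$ exchanged. Therefore $R$ satisfies (1). It is meromorphic on $\mathbb C^*$, and $R(1)=q-q^{-1}$.

To obtain (7), extend (20) to all two letter words, with $\mathsf R$ in place of $R^0$. The relations $J=\tau_1(\rho J)$ and $\tau_2J=\rho J$ give
$$\mathsf R(pz)J(pz)K_1=K_2c^{-1}J(z),\qquad K_2^{-1}J(1/pz)K_2=\rho(1/z)J(1/z).$$
Consequently
$$K_2^{-1}R(pz)K_1=J(1/z)^{-1}\mathsf R(1/z)^{-1}J(z),$$
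which is a rational scalar multiple of $R(z)$. We iterate this $\ell$ times, where $\ell$ is the order of $g$ if there is one letter, and $\ell=2$ otherwise. The letters and the initial height are then restored, and we get (7) with $Y=K^\ell$.

Lastly, $J=1-pz\Psi+O(p^2)$ with $\Psi=\kappa K_1^{-1}M^{-1}K_1$, so that $R=R^0+p\,r_\Psi+O(p^2)$. The operator $\Psi$ satisfies (11), because $r_\Psi$ is a cocycle. It is not a scalar, because $M$ is not. By Section 3, the deformation is non-trivial.

## 6. Application to the ADE and SU(3) models

For $n=2$ the module categories correspond to the ADE diagrams with Coxeter number $k+2$ [3]. Writing $\sigma=q-e$ and $z=e^{2iv}$, the solution (2) is proportional to Pasquier's weights
$$\sin\Big(\frac{\pi}{k+2}-v\Big)+e\,\sin v.$$
Here $Z_{NN}$ is the multiplicity of $3$ among the Coxeter exponents. It is non-zero for the $A$ and $D$ series. The exponents of the other diagrams are
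$$E_6:\ 1,4,5,7,8,11;\qquad E_7:\ 1,5,7,9,11,13,17;\qquad E_8:\ 1,7,11,13,17,19,23,29.$$
Hence **the $E_6$, $E_7$ and $E_8$ models are rigid.** They have no non-trivial deformation as solutions of (1), even to first order.

For $n=3$ the modular invariants were classified by Gannon [26]. They are the diagonal series, the simple current series, the exceptional invariants at levels $5$, $9$ and $21$, and the conjugates of all these. In the series, $Z_{NN}=1$ for $k\neq3$. At $k=3$, the three numbers in (8) are all equal to $1$ or all equal to $3$. For every exceptional invariant, $Z_{NN}=0$. Hence **an $SU(3)$ model has an elliptic extension exactly when its modular invariant is not exceptional.**

For general $n$, the first step of the Appendix shows that (ii) forces $Z_{\nu1}=0$ unless $\nu$ is a simple current. Thus **every model whose chiral algebra is extended by a field other than a simple current is rigid.**

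The second order obstruction does occur. Take the module category of the conformal embedding $sl(n)_n\subset so(n^2-1)_1$, with $n\ge4$. The adjoint representation has conformal weight $1/2$. It occurs once in the vector module and in no other, so $Z_{NN}=1$. Both weights in the last row of the table occur among the currents, so $\dim\mathrm{End}(N^+)=3$. These models have a non-trivial first order deformation and are nevertheless rigid.

## 7. Appendix

We prove (ii)$\Rightarrow$(iii). Let $T:N^-\to N^+$ be an isomorphism. The module condition reads
$$T_{X\otimes W}=c_{N,W}(T_X\otimes1)c_{W,N}.\tag{21}$$

*If $\nu$ is simple and $0\neq f\in\mathrm{Hom}(1,\nu^+)$, then $\nu$ is invertible.* We have $f_{X\otimes N}=c_{\nu,N}(f_X\otimes1)$. By (21) and the naturality of $f$ and $T$,
$$(f_X\otimes1)T_X=T_{X\otimes\nu}(f_X\otimes1)=c_{N,\nu}f_{X\otimes N}T_X=c_{N,\nu}c_{\nu,N}(f_X\otimes1)T_X.$$
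Cancel $T_X$ and take the trace over $N$. The unitary operator $c_{N,\nu}c_{\nu,N}$ has normalized trace $1$, so it is the identity. Thus $\nu$ centralizes $N$, which generates the adjoint subcategory. In a modular category, the simple objects centralizing the adjoint subcategory are exactly the invertible ones [27].

Suppose that such a $\nu\ne1$ occurs in $N^{\otimes2}$ or $N^{\otimes3}$. Then $\nu=k\Lambda_j$ is a sum of at most three roots. It therefore has $j$ coordinates equal to $a$ and $n-j$ coordinates equal to $-b$, with $a,b$ positive integers satisfying
$$a+b=k,\qquad ja=(n-j)b=m\le3.$$
Its conformal weight is $kj(n-j)/2n=m/2$. So $\theta_\nu=1$ forces $m=2$, and
$$(n,k)\in\{(2,4),\ (3,3),\ (4,2)\}.\tag{22}$$

Now consider the algebra $\mathsf B=V\otimes V^*$. Its opposite algebra $\mathsf B^{\rm op}$, whose product is precomposed with $c$, is isomorphic to $V^*\otimes V$. It is enough to prove that, as algebras in $\mathcal D$,
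$$\mathsf B^-\cong\mathsf B^+\quad\text{or}\quad\mathsf B^-\cong(\mathsf B^{\rm op})^+.\tag{23}$$
Indeed, $UU^*$ is the internal endomorphism algebra of $U$ in the regular module category of $\mathcal D$. By Ostrik's theorem [3], an algebra isomorphism $UU^*\cong U'U'^*$ gives a module autoequivalence of $\mathcal D$ sending $U$ to $U'$. Such an autoequivalence is multiplication by an invertible object, which gives (iii).

Assume first that no $\nu\neq1$ as above occurs in $N^{\otimes2}$ or $N^{\otimes3}$. Then all morphisms from $N^+N^+$ to $1$ or to $N^+$ come from $\mathcal C$. Write the product of $\mathsf B$ on $N\otimes N$ as $\beta+\mathsf m$, with $\mathsf m:N\otimes N\to N$.

The space $\mathrm{Hom}_{\mathcal C}(N\otimes N,N)$ is spanned by $\mathsf m$ and $\mathsf mc$. To see this, recall that $\mathrm{End}_{\mathcal C}(V^{\otimes3})$ is a quotient of the Hecke algebra. So $\mathrm{Hom}(\mathsf B\otimes\mathsf B,\mathsf B)$ is spanned by six reduced tangles, one for each pairing of the ends. Four of them join the two ends of one copy of $\mathsf B$, and vanish on $N$. The other two give $\mathsf m$ and $\mathsf mc$.

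On this space $c^2=\theta_N^{-1}$. Hence $\mathsf m=\mathsf m_++\mathsf m_-$, with $\mathsf m_\pm c=\pm\theta_N^{-1/2}\mathsf m_\pm$, and the non-zero ones among $\mathsf m_\pm$ form a basis. The pairing $(\xi,\xi')\mapsto\xi\,\xi'^{\sf t}$ is non-degenerate by semisimplicity. This basis is orthogonal for it, since $c^{\sf t}=c$.

By (21), $T\otimes T$ commutes with $c$. So transport by $T$ multiplies each of $\beta,\mathsf m_+,\mathsf m_-$ by a scalar. Rescale $T$ so that it preserves $\beta$. It then preserves the pairing, and the other two scalars are signs. After replacing $T$ by $-T$ if necessary, the product of $\mathsf B^-$ is carried to $\beta+\mathsf m_+\pm\mathsf m_-$. The upper sign is the product of $\mathsf B^+$. The lower sign is that of $(\mathsf B^{\rm op})^+$, after rescaling $N$ by $\theta_N^{1/2}$. This proves (23) in this case.

Assume finally that such a $\nu$ exists, so that we are in one of the cases (22). There $\nu\otimes N\cong N$, so $\nu$ occurs in $N\otimes N$ and $N^+$ is reducible. For $(2,4)$ and $(4,2)$ we have $\dim N=2$, so $N^+$ is a sum of two invertible objects. For $(3,3)$ we have $\dim N=3$, and both $\nu$ and $\nu^*$ contribute to $\mathrm{End}(N^+)$. By Section 4, $N^+$ is then a sum of three self-dual invertible objects.

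In each case the summands of $1\oplus N^+$ form a group $\mathsf H$, the stabilizer of the simple object $V^+$. It is $\mathbb Z_3$ for $(2,4)$ and $(4,2)$, and $\mathbb Z_2\times\mathbb Z_2$ for $(3,3)$. The three algebras in (23) are twisted group algebras of $\mathsf H$, and the isomorphism classes of these form a torsor over $H^2(\mathsf H,\mathbb C^*)$.

For $\mathbb Z_3$ there is one class, and (23) holds. For $\mathbb Z_2\times\mathbb Z_2$ there are two classes, so it suffices to show that $\mathsf B^+\not\cong(\mathsf B^{\rm op})^+$. An isomorphism would make $V^{*+}$ the product of $V^+$ with an invertible object. Then $(V\otimes V)^+$ would contain an invertible object. But for $sl_3$ at level $3$, both summands of $V\otimes V$ are products of $V^*$ with an invertible object. Their images in $\mathcal D$ are simple of dimension $2$. This contradiction proves (23).

## References

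[1] V. Pasquier, Nucl. Phys. B285 (1987) 162.

[2] P. Di Francesco, J.-B. Zuber, Nucl. Phys. B338 (1990) 602.

[3] V. Ostrik, *Module categories, weak Hopf algebras and modular invariants*, Transform. Groups 8 (2003) 177.

[4] D. Copeland, C. Edie-Michell, arXiv:2301.13172.

[5] G. Andrews, R. Baxter, P. Forrester, J. Stat. Phys. 35 (1984) 193.

[6] M. Jimbo, T. Miwa, M. Okado, Lett. Math. Phys. 14 (1987) 123.

[7] V. Pasquier, J. Phys. A20 (1987) L217.

[8] P. Fendley, P. Ginsparg, Nucl. Phys. B324 (1989) 549; P. Fendley, J. Phys. A22 (1989) 4633.

[9] R. Behrend, D. Evans, *Integrable lattice models for conjugate $A_n^{(1)}$*, hep-th/0309068.

[10] S. O. Warnaar, B. Nienhuis, *Solvable lattice models labelled by Dynkin diagrams*, hep-th/9301026.

[11] P. Pearce, Y.-K. Zhou, *Intertwiners and A-D-E lattice models*, hep-th/9304009.

[12] D. Huse, Phys. Rev. B30 (1984) 3908.

[13] V. Pasquier, J. Phys. A20 (1987) 5707.

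[14] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS (2015).

[15] J. Böckenhauer, D. Evans, Y. Kawahigashi, Commun. Math. Phys. 208 (1999) 429; 210 (2000) 733.

[16] J. Fuchs, I. Runkel, C. Schweigert, Nucl. Phys. B646 (2002) 353.

[17] A. Davydov, *Centre of an algebra*, Adv. Math. 225 (2010) 319.

[18] P. Etingof, D. Nikshych, V. Ostrik, Ann. Math. 162 (2005) 581.

[19] C. Edie-Michell, J. Katumba, *Classification of 1-super-transitive quantum subgroups in type A*, arXiv:2601.11431.

[20] O. Babelon, Commun. Math. Phys. 139 (1991) 619.

[21] O. Babelon, D. Bernard, E. Billey, Phys. Lett. B375 (1996) 89.

[22] C. Frønsdal, Lett. Math. Phys. 40 (1997) 117.

[23] D. Arnaudon, E. Buffenoir, E. Ragoucy, Ph. Roche, Lett. Math. Phys. 44 (1998) 201.

[24] M. Jimbo, H. Konno, S. Odake, J. Shiraishi, Transform. Groups 4 (1999) 303.

[25] P. Etingof, T. Schedler, O. Schiffmann, J. Amer. Math. Soc. 13 (2000) 595.

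[26] T. Gannon, Commun. Math. Phys. 161 (1994) 233.

[27] S. Gelaki, D. Nikshych, *Nilpotent fusion categories*, Adv. Math. 217 (2008) 1053.
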